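\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Pz}{\mathcal{P}^0}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\pr}{pr}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\ansha}{|\Sha(A)|_{\mathrm{an}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title{Squareness of special $L$-values and the modular degree}
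\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a newform quotient of $J_0(N)$, with $N$ prime and
$L(A,1)\neq0$. Let $q$ be an odd prime that divides the algebraic part of
$L(A,1)$ but not the numerator of $\frac{N-1}{12}$. Agashe proved that, if a
suitable twisted $L$-value is non-zero modulo $q$, then $q$ occurs to a
positive even power in this algebraic part and in the analytic order of the
Shafarevich--Tate group. We give a short proof. The product of Gross'
formulas for the conjugates of the newform is a product of two Gram
determinants, and each determinant contains the modular degree once. The
argument gives an exact formula over quadratic imaginary fields: the
algebraic part of the special $L$-value is the order of the component group
at $N$ times an explicit square. This sharpens a second theorem of Agashe,
and corrects it at the Eisenstein primes.
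\end{abstract}

\section{Introduction}\label{sec:intro}

Let $N$ be a prime and let $n$ be the numerator of $\frac{N-1}{12}$. Write
$J$ for the Jacobian of $X_0(N)$ and $\T$ for its Hecke algebra. Fix a
newform $f$ of weight $2$ and level $N$, with annihilator $I\subset\T$. Let
$\varphi:J\to A=J/IJ$ be the corresponding quotient, and put $d=\dim A$. We
write $\Omega(A)$ for the volume of $A(\R)$ with respect to a N\'eron
$d$-form, $\Phi_A$ for the group of geometric components of the N\'eron model
at $N$, and $c_N(A)$ for the number of components rational over $\F_N$. When
$L(A,1)\neq0$, the Birch and Swinnerton-Dyer conjecture asserts that the
Shafarevich--Tate group of $A$ has order
\begin{equation}\label{eq:sha}
\ansha=\sL\cdot\frac{|A(\Q)_\tor|\cdot|A^\vee(\Q)_\tor|}{c_N(A)},
\qquad\text{where}\quad \sL=\frac{L(A,1)}{\Omega(A)}.
\end{equation}
The \emph{algebraic part} $\sL$ is rational (see \cite[\S4]{AS}). In view of
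the Cassels--Tate pairing, one expects $\sL$ and $\ansha$ to have even
valuation at each prime $q\nmid 2n$. Agashe \cite{Ag} established this under
a non-vanishing hypothesis modulo $q$ for a quadratic twist. Our purpose is
to give a simpler proof of his theorem.

In Section~\ref{sec:Q} we state the theorem and compare the two proofs. In
Section~\ref{sec:K} we state an exact formula for the special $L$-value over
a quadratic imaginary field. Both results are proved in
Section~\ref{sec:proofs}, from three determinant computations.
Section~\ref{sec:app} is an appendix, not needed for the proofs, which shows
that one of the quoted results can almost always be dispensed with.

The following notation is used throughout. The field $(\T/I)\otimes\Q$ is
totally real of degree $d$. Its real embeddings $\sigma$ index the conjugates
$f^\sigma$ of $f$, with $tf^\sigma=\sigma(t)f^\sigma$ for $t\in\T$. Let
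$g_1,\dots,g_d$ be a basis of $S_f=S_2(\Gamma_0(N),\Z)[I]$, and let $\omega_j$
be the differential on $A$ whose pullback to $X_0(N)$ is
$2\pi i g_j(z)\,dz$. The \emph{Manin constant} is the positive rational
number $c_A$ for which $c_A\,\omega_1\wedge\dots\wedge\omega_d$ is a N\'eron
$d$-form. Let $H=H_1(A(\C),\Z)$, and let $H^\pm\subset H$ be the subgroups on
which complex conjugation acts by $\pm1$. Choose bases $\{\gamma_i\}$ of $H$
and $\{\gamma_i^\pm\}$ of $H^\pm$, and put
\[
\Omega^\pm=\det\Big(\int_{\gamma_i^\pm}\omega_j\Big),\qquad
\Pi=\Big(\int_{\gamma_i}\omega_j\ \Big|\ \int_{\gamma_i}\overline{\omega}_j\Big).
\]
Thus $\Pi$ is a square matrix of size $2d$. We identify $J^\vee$ with $J$ by
the principal polarization. Since $\ker\varphi$ is connected,
$\varphi^\vee:A^\vee\to J$ is injective. The composite
$\theta=\varphi\circ\varphi^\vee:A^\vee\to A$ is an isogeny equal to its own
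dual, and $m=\sqrt{\deg\theta}$ is the \emph{modular degree} of $A$. Finally,
for lattices $\Lambda,\Lambda'$ of full rank in a $\Q$-vector space,
$[\Lambda:\Lambda']\in\Q_{>0}$ is the absolute value of the determinant of an
automorphism carrying $\Lambda$ onto $\Lambda'$.

\section{The special $L$-value over $\Q$}\label{sec:Q}

Let $-D$ be a negative fundamental discriminant prime to $N$, with quadratic
character $\epsilon_D$. The abelian variety attached to the twist
$f\otimes\epsilon_D$ has $L$-function
$L(A_{f\otimes\epsilon_D},s)=\prod_\sigma L(f^\sigma\otimes\epsilon_D,s)$. Put
\[
\sL_D=\frac{L(A_{f\otimes\epsilon_D},1)}{\Omega^-/(-D)^{d/2}},
\]
which is well defined up to sign. When $\sL\ne0$, the rationality of $\sL_D$
will be a by-product of the proof. The following is \cite[Theorem~3.2]{Ag}.

\begin{thm}[Agashe]\label{thm:Q}
Suppose that $L(A,1)\neq0$. Let $q$ be an odd prime with $q\nmid n$ and
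$\ord_q\sL>0$. Assume:
\begin{itemize}
\item[$(*)$] for some negative fundamental discriminant $-D$ prime to $N$,
we have $\sL_D\neq0$ and $\ord_q\sL_D=0$.
\end{itemize}
Then $\ord_q\sL$ and $\ord_q\ansha$ are positive even integers.
\end{thm}

The prime $q$ is allowed to divide $ND$. We shall in fact show that whenever
$\sL\sL_D\neq0$,
\begin{equation}\label{eq:parity}
\ord_q\ansha\equiv\ord_q\sL_D\pmod 2\qquad\text{for every odd prime }q.
\end{equation}
In particular, it is enough in $(*)$ that $\ord_q\sL_D$ be even.

The proof in \cite{Ag} first expresses $\sL$ and $\sL_D$ as indices of Hecke
modules generated by modular symbols. It then transports the product of these
indices to the supersingular module. This uses an isomorphism of tensor
products over $\T[1/2]$ due to Rebolledo \cite{Reb}, which rests on Emerton's
work on theta series \cite{Em1}, together with Rebolledo's reformulation of
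Gross' formula. To factor the indices in these tensor products, one needs
three Hecke modules to be locally free, which comes from the multiplicity one
theorems of \cite{Ma} and \cite{Em1}.

None of these steps occurs below. In their place we compute $\deg\theta$
twice, from the complex and from the $N$-adic uniformization of $A$. We retain
three inputs of \cite{Ag}: Gross' formula, the fact that $c_A$ is a power of
$2$, and Emerton's theorem \cite{Em2} on torsion and component groups. By the
appendix, Theorem~\ref{thm:Q} needs the last of these only when $q=3$ and
$N\equiv4,7\pmod 9$.

For $d=1$, the recent preprint \cite{OAI} announces the full Birch and
Swinnerton-Dyer formula in rank at most one. With Cassels' theorem, that much
deeper result would give this case of Theorem~\ref{thm:Q} without $(*)$. We
make no use of it.

\section{The special $L$-value over a quadratic imaginary field}\label{sec:K}

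Let $K=\Q(\sqrt{-D})$, with $-D$ as in Section~\ref{sec:Q}. Then
$L(A/K,s)=L(A,s)L(A_{f\otimes\epsilon_D},s)$. At each prime, either $K$ is
unramified or $A$ has good reduction, so the N\'eron model of $A$ over $\OO_K$
is the base change of the one over $\Z$. The archimedean volume of $A$ over
$K$, normalized as in \cite[\S4]{Ag}, is therefore
\[
\Omega(A/K)=c_A^2\,|\det\Pi|\,/\,D^{d/2}.
\]

Let $\sP$ be the free abelian group on the isomorphism classes $[E_i]$ of
supersingular elliptic curves over $\overline{\F}_N$, and let $\Pz$ be its
subgroup of degree zero. We give $\sP$ the positive definite pairing
$\langle[E_i],[E_j]\rangle=\frac12|\mathrm{Aut}\,E_i|\,\delta_{ij}$. The
algebra $\T$ acts on $\Pz$ by self-adjoint operators. By Eichler's theorem,
$\Pz\otimes\R$ is an orthogonal sum of eigenlines, one for each newform of
level $N$ (see \cite{Gr}). Hence $V=(\Pz\otimes\Q)[I]$ has dimension $d$. Let
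$\pr:\sP\otimes\Q\to V$ be the orthogonal projection. Gross' element and its
projection are
\[
\chi_D=\frac1{|\OO_K^\times|}\sum_i h_i\,[E_i]\in\sP\otimes\Q,
\qquad v=\pr(\chi_D)\in V,
\]
where $h_i$ counts the embeddings $\OO_K\to\mathrm{End}\,E_i$ up to
conjugation by $\mathrm{Aut}\,E_i$.

\begin{thm}\label{thm:K}
If $L(A/K,1)\neq0$, then $\T v$ has full rank in $V$, and
\[
\frac{L(A/K,1)}{\Omega(A/K)}
=|\Phi_A|\cdot\bigg(\frac{[\pr(\Pz):\T v]}{c_A}\bigg)^{2}.
\]
\end{thm}

No primes are excluded from this equality. The factor $|\Phi_A|$ is the
product of the Tamagawa numbers of $A$ over $K$, so its presence is to be
expected from the Birch and Swinnerton-Dyer conjecture. Barrios and Mok
\cite{BM} prove formulas of a similar shape, modulo squares, for elliptic
curves over real quadratic fields.

\begin{rmk}
The formula of \cite[Theorem~4.2]{Ag}, stated up to primes dividing $2D$,
amounts to the one above with $n^{2d-2}$ in place of $|\Phi_A|$. It leads
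there to the assertion that the left side is a square away from $2D$. Since
$|\Phi_A|$ divides $n$, Theorem~\ref{thm:K} recovers both statements at all
primes not dividing $n$. At primes dividing $n$ they can fail.

For example, take $N=11$ and $D=3$, so that $A=J$, $c_A=1$ and $|\Phi_A|=5$.
The supersingular curves $E,E'$ with $j=0,1728$ have $6$ and $4$
automorphisms respectively. So $\Pz$ is generated by $x=[E]-[E']$, and
$\langle x,x\rangle=5$. Here $\chi_3=\frac13[E]$, whence $v=x/5$. By
\eqref{eq:gross} below, $L(A/K,1)\neq0$, and Theorem~\ref{thm:K} gives
$L(A/K,1)/\Omega(A/K)=1/5$.
\end{rmk}

\section{Proofs of Theorems \ref{thm:Q} and \ref{thm:K}}\label{sec:proofs}

In both theorems $L(A/K,1)\neq0$, and we assume this from now on. The root
numbers of $f$ and $f\otimes\epsilon_D$ are then both $+1$. Their ratio is
$\epsilon_D(-N)=-\epsilon_D(N)$, so $N$ is inert in $K$. We normalize the
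Petersson product by
\[
(g,h)=8\pi^2\iint_{X_0(N)(\C)}g(z)\overline{h(z)}\,dx\,dy .
\]
We quote four results.

\medskip\noindent
(a) \emph{Gross' formula} (\cite{Gr} for prime $D$, and
\cite[Theorem~1.2]{CST} with the trivial character in general). Let $v_\sigma$
be the component of $\chi_D$, or equivalently of $v$, in the eigenline of
$f^\sigma$. For $N$ inert in $K$,
\begin{equation}\label{eq:gross}
\sqrt D\;L(f^\sigma,1)\,L(f^\sigma\otimes\epsilon_D,1)
=(f^\sigma,f^\sigma)\,\langle v_\sigma,v_\sigma\rangle .
\end{equation}

\noindent
(b) \emph{Uniformization at $N$} (\cite{BL} and \cite[\S\S11, 14]{SGA}; there
is a summary in \cite[\S3]{PR}). Let $B$ be an abelian variety over $\Q_N$
with purely toric reduction, and let $X_B$ be the character group of the torus
in its special fibre. There is a Galois-equivariant pairing
$Q_B:X_B\times X_{B^\vee}\to\C_N^\times$ which embeds $X_{B^\vee}$ as a
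lattice in the torus $\Hom(X_B,\C_N^\times)$, and
\[
B(\C_N)=\Hom(X_B,\C_N^\times)/X_{B^\vee}.
\]
A homomorphism $\alpha:B\to B'$ is induced by the map of tori dual to
$\alpha^*:X_{B'}\to X_B$, and this map restricts to $(\alpha^\vee)^*$ on the
lattices. That is,
\begin{equation}\label{eq:adj}
Q_B(\alpha^*x,y)=Q_{B'}(x,(\alpha^\vee)^*y)
\qquad(x\in X_{B'},\ y\in X_{B^\vee}).
\end{equation}
The monodromy pairing $\langle\ ,\ \rangle_B=\ord_N Q_B$ gives an injection
$X_{B^\vee}\to\Hom(X_B,\Z)$ with cokernel $\Phi_B$. All this applies to $J$,
$A$ and $A^\vee$. Moreover $X_J=\Pz$ as $\T$-modules, and
$\langle\ ,\ \rangle_J$ is the pairing of Section~\ref{sec:K}
\cite[\S\S2--3]{Ri2}.

\medskip\noindent
(c) \emph{The Manin constant} $c_A$ is an integer whose prime divisors $p$
satisfy $p^2\mid4N$ \cite[\S3]{ARS}. So it is a power of $2$.

\medskip\noindent
(d) \emph{Emerton's theorem} (\cite[Theorem~B]{Em2}; see also
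\cite[Theorem~7.2]{CS}). The integers $|\Phi_A|$, $c_N(A)$, $|A(\Q)_\tor|$ and
$|A^\vee(\Q)_\tor|$ are equal, and they divide $n$.

\medskip
Let $G$ be the positive definite matrix with entries $(g_i,g_j)$. For a lattice
$\Lambda$ of full rank in $V$, let $\disc\Lambda$ be the Gram determinant of a
basis of $\Lambda$.

\begin{lem}\label{lem:gross}
The lattice $\T v$ has full rank in $V$, and
\[
D^{d/2}L(A/K,1)=\det G\cdot\disc(\T v).
\]
\end{lem}

\begin{proof}
The pairing $a_1(tg)$ between $\T$ and $S_2(\Gamma_0(N),\Z)$ is perfect
\cite[(2.2)]{Ri1}, and $S_f$ is saturated. Hence $\T\to\Hom(S_f,\Z)$ is onto.
Its kernel is $I$, because the $f^\sigma$ span $S_f\otimes\C$ and
$a_1(tf^\sigma)=\sigma(t)$. Let $t_1,\dots,t_d$ be the basis of $\T/I$ dual to
$g_1,\dots,g_d$. Then
\[
f^\sigma=\sum_j\sigma(t_j)\,g_j,\qquad t_jv=\sum_\sigma\sigma(t_j)\,v_\sigma .
\]
Let $M$ be the real matrix $(\sigma(t_j))$. The $f^\sigma$ are mutually
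orthogonal, and so are the $v_\sigma$. Taking Gram determinants gives
\[
\prod_\sigma(f^\sigma,f^\sigma)=(\det M)^2\det G,\qquad
\det\big(\langle t_iv,t_jv\rangle\big)
=(\det M)^2\prod_\sigma\langle v_\sigma,v_\sigma\rangle .
\]
The product of \eqref{eq:gross} over all $\sigma$ therefore reads
$D^{d/2}L(A/K,1)=\det G\cdot\det(\langle t_iv,t_jv\rangle)$. The left side is
non-zero, so the generators $t_jv$ of $\T v$ are independent.
\end{proof}

\begin{lem}\label{lem:infty}
We have $\det G=m\,|\det\Pi|$.
\end{lem}

\begin{proof}
Pull classes on $A$ back to $X_0(N)$, and consider the bilinear form
$b(\eta,\eta')=\int_{X_0(N)(\C)}\eta\wedge\eta'$ on $H^1(A(\C),\C)$. The
principal polarization of $J$ is given by Poincar\'e duality on $X_0(N)$. So,
up to sign, $b$ defines the map
\[
\theta_*:\ H_1(A^\vee(\C),\Z)=H^1(A(\C),\Z)\longrightarrow
\Hom(H^1(A(\C),\Z),\Z)=H .
\]
Hence the determinant of $b$ on a basis of $H^1(A(\C),\Z)$ has absolute value
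$\deg\theta=m^2$. The matrix $\Pi$ expresses
$\omega_1,\dots,\omega_d,\overline{\omega}_1,\dots,\overline{\omega}_d$ in
terms of such a basis. On these classes $b$ has matrix
$\left(\begin{smallmatrix}0&-iG\\ iG^{t}&0\end{smallmatrix}\right)$, since
$dz\wedge d\bar z=-2i\,dx\wedge dy$. Thus $(\det G)^2=m^2|\det\Pi|^2$.
\end{proof}

\begin{lem}\label{lem:N}
The group $Y=\varphi^*X_A$ is a lattice of full rank in $V$, and
\[
[X_{A^\vee}:\theta^*X_A]=m,\qquad\disc Y=m\,|\Phi_A| .
\]
In particular $m$ is an integer.
\end{lem}

\begin{proof}
Since $\theta$ is an isogeny, $\theta^*=(\varphi^\vee)^*\varphi^*:X_A\to
X_{A^\vee}$ is injective, with cokernel of finite order $r$. So $Y$ has rank
$d$. It lies in $V$ because $\varphi\circ t=0$ for $t\in I$.

Apply (b) to $\theta$. The map on tori is dual to $\theta^*$, so it is
surjective with kernel of order $r$. The map on lattices is
$(\theta^\vee)^*=\theta^*$, so it is injective with cokernel of order $r$. By
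the snake lemma, $\deg\theta=r^2$, that is, $r=m$.

Finally, \eqref{eq:adj} gives
$\langle\varphi^*x,\varphi^*y\rangle_J=\langle x,\theta^*y\rangle_A$ for
$x,y\in X_A$. So $\disc Y$ is the order of the cokernel of the composite
$X_A\to X_{A^\vee}\to\Hom(X_A,\Z)$, which is $m\,|\Phi_A|$.
\end{proof}

Since $\disc(\T v)=[Y:\T v]^2\disc Y$, the three lemmas give
\begin{equation}\label{eq:key}
\frac{D^{d/2}L(A/K,1)}{|\det\Pi|}=|\Phi_A|\cdot\big(m\,[Y:\T v]\big)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
By \eqref{eq:key}, it suffices to show that $[\pr(\Pz):Y]=m$. The map
$(\varphi^\vee)^*:\Pz\to X_{A^\vee}$ is onto. Otherwise the dual map of tori
would kill a non-trivial torsion point. That point would be non-zero in
$A^\vee(\C_N)$, as the lattice is torsion-free, and this contradicts the
injectivity of $\varphi^\vee$. By \eqref{eq:adj} for $\alpha=\varphi$, the
kernel of $(\varphi^\vee)^*$ is the orthogonal complement of $Y$ in $\Pz$,
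which is also the kernel of $\pr$ on $\Pz$. We obtain an isomorphism
$\pr(\Pz)\cong X_{A^\vee}$ carrying $Y$ to $\theta^*X_A$, and
Lemma~\ref{lem:N} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q} and of \eqref{eq:parity}]
Write $\doteq$ for equality up to a sign and a power of $2$. The $\omega_j$ are
defined over $\R$, so the matrices $P^\pm=(\int_{\gamma_i^\pm}\omega_j)$ are
real and purely imaginary respectively. As $2H\subset H^+\oplus H^-\subset H$,
\[
\det\Pi\doteq\det\begin{pmatrix}P^+&P^+\\P^-&-P^-\end{pmatrix}
\doteq\Omega^+\Omega^- .
\]
The identity component of $A(\R)$ is $(H^+\otimes\R)/H^+$, and its index is a
power of $2$. By (c), it follows that $\Omega(A)\doteq\Omega^+$. The number
$\sL_D$ is real, since $\Omega^-\in i^d\R$. So \eqref{eq:key} becomes
\[
\sL\cdot\sL_D\doteq|\Phi_A|\cdot\big(m\,[Y:\T v]\big)^2 .
\]
Hence $\sL_D$ is rational, and for every odd prime $q$,
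\begin{equation}\label{eq:final}
\ord_q\sL+\ord_q\sL_D\equiv\ord_q|\Phi_A|\pmod2 .
\end{equation}
By (d) and \eqref{eq:sha}, $\ansha=\sL\cdot|\Phi_A|$, which gives
\eqref{eq:parity}.

Now let $q$ and $D$ be as in Theorem~\ref{thm:Q}. Since $q\nmid n$, the four
integers in (d) are prime to $q$. So $\ord_q\sL$ is even by \eqref{eq:final}
and $(*)$. It is positive by assumption, and it equals $\ord_q\ansha$ by
\eqref{eq:sha}.
\end{proof}

\section{Appendix: torsion and component groups}\label{sec:app}

For Theorem~\ref{thm:Q}, we used (d) only to know that its four integers are
prime to $q$. When $q\nmid N-1$, this can be read off from the uniformization,
without the theory of the Eisenstein ideal or level lowering. An odd prime
$q\nmid n$ can divide $N-1$ only if $q=3$ and $N\equiv4,7\pmod9$.

\begin{prop}\label{prop:app}
Suppose that $L(A,1)\neq0$, and let $q$ be a prime not dividing $N-1$. Then $q$
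divides none of $|\Phi_A|$, $c_N(A)$, $|A(\Q)_\tor|$, $|A^\vee(\Q)_\tor|$.
\end{prop}

\begin{proof}
We use two further facts about the special fibre of $J$. First, $|\Phi_J|=n$
\cite[Appendix]{Ma}. Second, the Galois action on $X_J$ is unramified, with
Frobenius acting as $U_N=-w_N$ \cite[\S3]{Ri2}. This is a self-dual involution
of $J$, so $Q_J(U_Nx,U_Ny)=Q_J(x,y)$ by \eqref{eq:adj}. Hence $Q_J$ takes
values in $\Q_N^\times$. That group has no element of order $q$, as $N$ is odd
and $q\nmid N-1$.

We claim that $X_J/Y$ has no $q$-torsion. Let $y\in X_J$ satisfy
$qy=\varphi^*z$. If $(\varphi^\vee)^*x=0$, then
$Q_J(x,y)^q=Q_{A^\vee}((\varphi^\vee)^*x,z)=1$, so $Q_J(x,y)=1$. The lattice
point $Q_J(\,\cdot\,,y)$ is therefore the image of a point $\tau$ of the torus
$\Hom(X_{A^\vee},\C_N^\times)$. Since $\varphi^\vee$ is injective, $\tau$ lies
in the lattice $X_A$. Thus $y\in\varphi^*X_A=Y$, as claimed.

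It follows that the cokernel of $\Hom(X_J,\Z)\to\Hom(X_A,\Z)$ has order prime
to $q$. The same then holds for the induced map $\Phi_J\to\Phi_A$. As
$q\nmid n$, we get $q\nmid|\Phi_A|$, and hence $q\nmid c_N(A)$. Also
$|\Phi_{A^\vee}|=|\Phi_A|$, the two monodromy pairings being transposes of one
another.

Finally, $L(f,1)\neq0$ forces $U_Nf=f$, so $A$ and $A^\vee$ have split toric
reduction over $\Q_N$. The kernel of reduction in $A(\Q_N)$ is torsion-free
because $N>2$. So $|A(\Q)_\tor|$ divides $(N-1)^d|\Phi_A|$, and likewise for
$A^\vee$.
\end{proof}

\section*{Acknowledgments}

The idea of deducing squareness from Gross' formula comes from \cite{Ag}, where
it is attributed to Merel. The dual basis $t_j$ and the block computation of
$\det\Pi$ also appear there. For elliptic curves, Lemma~\ref{lem:infty} is the
classical relation between the modular degree and the Petersson norm
\cite{Za}. Lemma~\ref{lem:N} and its proof are essentially due to Conrad and
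Stein \cite[Lemma~5.2 and \S6]{CS}, who used them to compute component groups.
Its elliptic case goes back to a letter of Ribet (see \cite[\S3]{PR}, and also
\cite{Ta}). The argument with roots of unity in Proposition~\ref{prop:app}
adapts one given for elliptic quotients by Papikian and Rabinoff
\cite[\S3]{PR}, who note that Takahashi had also observed its conclusion. The
contribution of this note is to combine these identities through
Lemma~\ref{lem:gross}, which yields the theorems in every dimension with no
information on the integral structure of Hecke modules beyond the duality
between $\T$ and cusp forms.

\end{document}
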